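\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\mon}[1]{\left\langle #1\right\rangle}

\title{Quasi-alternating links with determinant at most 13}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman and Sivek classified the quasi-alternating links and the formal L-spaces of determinant at most 7. We carry both classifications up to determinant 13: apart from connected sums of two-bridge links, there are exactly ten such links up to mirroring, and all ten are Montesinos links. The proof bounds the Thurston norm of a manifold with two small formal L-space fillings, and then uses universally tight contact structures on those fillings to locate the degeneracy slope of its monodromy.
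\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS} introduced quasi-alternating links as a recursively defined class which contains the non-split alternating links, and whose branched double covers are L-spaces. The recursion places no bound on the diagrams involved, so it is difficult to list the quasi-alternating links of a given determinant. Greene \cite[Conjecture~3.1]{Greene} conjectured that each such list is finite.

Greene found the lists for determinant at most 3, and Teragaito \cite{Teragaito} did so for determinant 5. Lidman and Sivek \cite{LS} proved that up to determinant 7 only connected sums of two-bridge links occur, and observed that other links occur in every larger determinant. Issa \cite{Issa} later completed the classification of quasi-alternating Montesinos links, but to our knowledge even finiteness has remained open for every determinant greater than 7. We give the complete lists up to determinant 13. Write $\mon{r_1,r_2,r_3}$ for the Montesinos link formed from rational tangles with fractions $r_i=\beta_i/\alpha_i$; its determinant is $|\alpha_1\alpha_2\alpha_3(r_1+r_2+r_3)|$.

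\begin{theorem}\label{thm:links}
A link $L$ with $1\le\det(L)\le 13$ is quasi-alternating if and only if it is a connected sum of two-bridge links or, up to mirroring, one of the following ten links.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
L & \mon{\frac12,-\frac13,\frac1k},\ 2\le k\le 7 & \mon{\frac12,-\frac25,\frac1k},\ k=2,3 & \mon{\frac12,-\frac14,\frac12} & \mon{\frac12,\frac12,\frac12}\\ \hline
\det(L) & k+6 & k+10 & 12 & 12
\end{array}
\]
\end{theorem}

The knots in the table are $8_{20}$, $9_{43}$, $10_{125}$, and the pretzel knot $P(2,7,-3)$. Besides Greene's conjecture, Theorem~\ref{thm:links} confirms a stronger conjecture of Qazaqzeh, Qublan, and Jaradat \cite{QQJ} in this range.

\begin{corollary}
If $L$ is quasi-alternating and $\det(L)\le13$, then the crossing number of $L$ is at most $\det(L)$.
\end{corollary}

\begin{proof}
For alternating links this is \cite[Proposition~2.2]{QQJ}. The standard diagrams of the links in the table have $k+5$, $k+6$, $8$, and $6$ crossings respectively.
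\end{proof}

Like Greene and Lidman--Sivek, we work with branched double covers. These belong to the class of formal L-spaces defined by Greene and Levine \cite{GL}, and we deduce Theorem~\ref{thm:links} from the following.

\begin{theorem}\label{thm:main}
A formal L-space $Y$ with $|H_1(Y)|\le13$ is either a connected sum of lens spaces or, up to orientation, the branched double cover of one of the ten links in Theorem~\ref{thm:links}.
\end{theorem}

The inductive step concerns a manifold $M$ with torus boundary and two known fillings at distance one. Lidman and Sivek used the Casson--Walker invariant as a step toward showing that $M$ is a solid torus. In our range $M$ can also be another Seifert fibered space, toroidal, or hyperbolic. We combine the Casson--Walker invariant with the work of Rasmussen and Rasmussen \cite{RR} to bound the Thurston norm of $M$ and to show that $M$ almost always fibers. The main task is then to exclude unwanted pseudo-Anosov monodromies. Hedden and Plamenevskaya \cite{HP} observed that the rational open books arising from lens space surgeries support tight contact structures. Many of our fillings are so small that all of their tight contact structures are universally tight, and this forces the invariant foliations to have more prongs at the boundary than the fiber can accommodate.

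In one borderline case we also need to know that the monodromy has no fixed points, an idea due to Baldwin, Hu, and Sivek \cite{BHS} and developed by Ni \cite{Ni}. Schmalian and Sivek \cite{SS} have recently used pseudo-Anosov monodromies to study elliptic surgeries on knots of small genus in $S^3$. That setting overlaps with the cases below in which one filling is $S^3$, though we do not use their results.

We do not settle Greene's conjecture in general. Nor do we determine exactly where connected sums of Montesinos links stop being sufficient: the Borromean rings, of determinant 16, are not of this form, and determinants 14 and 15 remain open. Remark~\ref{rmk:fourteen} describes an obstacle in determinant 14.

\begin{remark}
As in \cite{LS}, $L(p,q)$ denotes $\frac pq$-surgery on the unknot. Connected sums may have zero or one summand. We write $\det(Y)=|H_1(Y)|$ for a rational homology sphere $Y$, and $E_n=S^3_n(T_{2,3})$ for $n$-surgery on the right-handed trefoil.
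\end{remark}

\subsection*{Outline}
Section~\ref{sec:background} reduces Theorem~\ref{thm:links} to Theorem~\ref{thm:main} and derives numerical constraints on $M$. Section~\ref{sec:monodromy} studies the monodromy of $M$, and Section~\ref{sec:48} treats one configuration in which the fiber has disconnected boundary. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Formal L-spaces, branched double covers, and Dehn filling}\label{sec:background}

The \emph{quasi-alternating links} form the smallest class which contains the unknot, and which contains $L$ whenever it contains both resolutions $L_0,L_1$ at some crossing of $L$ and $\det(L)=\det(L_0)+\det(L_1)$. Three manifolds form a \emph{triad} if they are fillings of one manifold with torus boundary along slopes at pairwise distance one. The \emph{formal L-spaces} form the smallest class of rational homology spheres which contains $S^3$, and which contains $Y$ whenever it contains the other members of a triad $(Y,Y_0,Y_1)$ with $\det(Y)=\det(Y_0)+\det(Y_1)$. Formal L-spaces are L-spaces. They include all connected sums of lens spaces, and the branched double cover $\Sigma(L)$ of every quasi-alternating link \cite{OS,GL}.

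\begin{lemma}\label{lem:ten}
The ten links of Theorem~\ref{thm:links} are quasi-alternating. Up to orientation, their branched double covers are the only formal L-spaces of determinant at most 13 which are Seifert fibered over $S^2$ with three singular fibers.
\end{lemma}

\begin{proof}
By Issa's theorem and its corollaries \cite{Issa}, a Montesinos link with three non-integral tangles is quasi-alternating if and only if its branched double cover is a formal L-space. This happens exactly when, up to mirroring and reordering, the link is $\langle\frac{\beta_1}{\alpha_1},\frac{\beta_2}{\alpha_2}-e,\frac{\beta_3}{\alpha_3}\rangle$ with $0<\beta_i<\alpha_i$ and either $e\le0$, or $e=1$ and $d=\beta_1\alpha_2+\beta_2\alpha_1-\alpha_1\alpha_2$ is positive.

If $e\le0$, the determinant is at least 16 except for $\mon{\frac12,\frac12,\frac12}$. If $e=1$, it equals $\alpha_3d+\beta_3\alpha_1\alpha_2$. For this to be at most 13 we need $6\le\alpha_1\alpha_2\le11$ and $\beta_3=1$. The first two fractions are then $(\frac12,\frac23)$, $(\frac12,\frac34)$, $(\frac12,\frac35)$, $(\frac12,\frac45)$, or $(\frac23,\frac23)$, with determinants $\alpha_3+6$, $2\alpha_3+8$, $\alpha_3+10$, $3\alpha_3+10$, and $3\alpha_3+9$. This gives the other nine links.
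\end{proof}

Up to orientation, the covers in the first two columns of the table are $E_8,\dots,E_{13}$ and $S^3_{12}(T_{2,5})$, $S^3_{13}(T_{2,5})$ \cite{Moser}. The last two covers have non-cyclic first homology. None of the ten contains an incompressible torus, and all but $E_{12}$ and $E_{13}$ have finite fundamental group.

\begin{proof}[Proof of Theorem~\ref{thm:links}, assuming Theorem~\ref{thm:main}]
All of the listed links are quasi-alternating. Conversely, let $L$ be quasi-alternating with $\det(L)\le13$. If $\Sigma(L)$ is a connected sum of lens spaces, then $L$ is a connected sum of two-bridge links by \cite{KT,HR}, as in \cite[Section~2]{LS}.

Otherwise $\Sigma(L)$ is one of the ten Seifert fibered spaces, and by the orbifold theorem \cite{BLP} we may take the covering involution to be an isometry. It preserves the Seifert fibration. This is automatic in the geometries of $E_{12}$ and $E_{13}$. In the other cases $\pi_1$ is a non-abelian subgroup of $U(2)$, whose center consists of scalars and has order greater than 2, since the regular fiber has order at least 3 in homology. An isometry normalizing this center is complex linear or antilinear, so it preserves the Hopf fibration.

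The involution acts on $H_1$ as $-1$ and preserves some singular fiber $u$. If it preserved the orientation of $u$, then $2[u]=0$. But the order of $H_1/\langle[u]\rangle$ is the greatest common divisor of the other two multiplicities, which is at most 3, so we would have $\det(L)\le6$. Thus the involution reverses the fibers, and $L$ is the Montesinos link determined by the Seifert invariants \cite{Montesinos}.
\end{proof}

\subsection{Manifolds with two L-space fillings}\label{ssec:setup}

The following notation is used throughout. Let $M$ be an irreducible oriented 3-manifold with torus boundary, and suppose that two slopes at distance one have L-space fillings $Y_0=M(\gamma_0)$ and $Y_1=M(\gamma_1)$. Write $K_\alpha$ for the core of a filling $M(\alpha)$. Let $H_1(M)=\Z\oplus T$ with $|T|=m$, and let $\ell\in H_1(\partial M)$ be the rational longitude, whose image in $T$ has order $\omega$. We orient $\partial M$ so that $\mu\cdot\ell=1$ for the usual meridian and longitude of a knot, and call $h(\alpha)=\alpha\cdot\ell$ the \emph{height} of $\alpha$. The projection $H_1(M)\to\Z$ sends $\alpha$ to $\omega h(\alpha)$, and $\det M(\alpha)=m\omega|h(\alpha)|$.

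After relabeling, and reversing the orientation of $M$ if necessary, we arrange that
\[ 0<a=h(\gamma_0)\le b=h(\gamma_1),\qquad \gamma_1\cdot\gamma_0=1. \]
Then $a$ and $b$ are coprime, so $m\omega=\gcd(\det Y_0,\det Y_1)$. The filling $Y=M(\gamma_0+\gamma_1)$ is the one with determinant $\det Y_0+\det Y_1$. Note that a nonzero class $\alpha$ with $|\alpha\cdot\gamma_0|\le 1$ and $|\alpha\cdot\gamma_1|\le1$ is, up to sign, one of
\begin{equation}\label{eq:four}
\gamma_0,\qquad\gamma_1,\qquad\gamma_1-\gamma_0,\qquad\gamma_0+\gamma_1.
\end{equation}

\begin{theorem}[{\cite[Proposition~1.4, Theorem~1.6, Sections~2--3]{RR}}]\label{thm:rr}
The Turaev torsion $\tau(M)$ is the formal sum of a subset $S\subset\Z_{\ge0}\oplus T$ containing $0$. Let $n_k$ be the number of elements of $S$ in $\{k\}\oplus T$, let $\Delta(t)=(1-t)\sum n_kt^k$ be the Alexander polynomial, and set $x=\deg\Delta-1$.
\begin{enumerate}
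\item We have $n_k=m$ for $k>x$. Unless $M$ is a solid torus, $x$ is the Thurston norm of a generator of $H_2(M,\partial M)$.
\item $M$ fibers over the circle if and only if $n_0=1$.
\item The L-space slopes form an interval. If $\alpha$ is in its interior, then $K_\alpha$ is Floer simple, meaning that $\HFK(K_\alpha)$ has rank $\det M(\alpha)$. Any L-space slope with $\omega h(\alpha)>x$ is in the interior.
\end{enumerate}
\end{theorem}

The last assertion holds because, by \cite[Theorem~1.6]{RR}, a positive multiple of an endpoint is the difference of an element outside $S$ and an element of $S$. The slope $\gamma_0+\gamma_1$ is always interior, by the surgery exact triangle. Counting boundary components of a norm-minimizing surface shows that $x\equiv\omega\pmod 2$. We define
\begin{equation}\label{eq:A}
A=\sum_{0\le k<x/2}(x-2k)\,n_k .
\end{equation}
Since $n_0\ge1$, a bound on $A$ is also a bound on $x$.

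\begin{lemma}\label{lem:cable}
Suppose that $Y_0$ and $Y_1$ contain no incompressible tori. Let $M=N\cup M'$ be a splitting along a nonempty family of incompressible tori, where $N\supset\partial M$ is connected, Seifert fibered with fiber $f$, and not $T^2\times I$. Then $N$ is a cable space, with base an annulus with one cone point of order $w\ge2$, and $\pm f$ appears in \eqref{eq:four}. If $\pm f$ is $\gamma_0$ or $\gamma_1$, then $Y$ is a Dehn filling of $M'$.
\end{lemma}

\begin{proof}
If $\gamma_i\ne\pm f$, as is true for at least one $i$, then $N(\gamma_i)$ is Seifert fibered. Its boundary must compress, so it is a solid torus. Hence $N$ is a cable space and $|f\cdot\gamma_i|=1$. In the last case $|f\cdot(\gamma_0+\gamma_1)|=1$, so $N(\gamma_0+\gamma_1)$ is a solid torus too.
\end{proof}

In this situation $M(f)$ is the sum of $M'(f)$ and a lens space of order $w$, while a filling of $M$ at distance one from $f$ is a filling of $M'$ at distance $w$ from $f$.

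\subsection{The Casson--Walker invariant}

We normalize $\lambda$ to agree with Casson's invariant on homology spheres, and put $\sigma(Z)=-24\det(Z)\lambda(Z)$. Write $\sigma_i=\sigma(Y_i)$ and $c(a,b)=a^2+b^2+1-3ab$.

\begin{proposition}\label{prop:casson}
We have
\[ a\sigma_1-b\sigma_0+m\omega\, c(a,b)=\begin{cases}24A&\text{if }\omega=1,\\ 12A+6&\text{if }m=\omega=2.\end{cases} \]
\end{proposition}

\begin{proof}
Fix $\mu$ of height one, and symmetrize $\Delta$. For $p>0$, Walker's surgery formula \cite{Walker} reads
\[ \lambda(M(p\mu+q\ell))=\lambda(M(\mu))-\frac{s(q,p)}2+\frac qp\,\kappa,\qquad
\kappa=\frac1{2\omega^2}\left(\frac{\Delta''(1)}m+\frac{\omega^2-1}{12}\right), \]
where $s(q,p)$ is the Dedekind sum. If $\gamma_0=a\mu+q\ell$ and $\gamma_1=b\mu+r\ell$, then $bq-ar=1$, so $s(q,a)=s(b,a)$ and $s(r,b)=-s(a,b)$. Dedekind reciprocity says that $12ab(s(a,b)+s(b,a))=c(a,b)$, so the left side of the proposition equals $24m\omega\kappa$.

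The symmetry of $\Delta$ gives $n_k+n_{x-k}=m$. Summation by parts gives
\[ \Delta''(1)=\frac m4(x+1)^2+\sum_{k=0}^x(x-2k)n_k, \]
which is therefore $2A$ for $x$ odd and $2A+\frac m4$ for $x$ even.
\end{proof}

The formulas $\sigma(L(p,q))=12p\,s(q,p)$ and $\sigma(S^3_n(J))=(n-1)(n-2)-12\Delta_J''(1)$, together with the additivity of $\lambda$, give Table~\ref{tab:sigma}. Reversing orientation changes the sign of $\sigma$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l}
$\det$ & manifold and value of $\sigma$\\ \hline
1, 2, 3 & $S^3$: 0;\quad $\RP$: 0;\quad $L(3,1)$: 2\\
4 & $L(4,1)$: 6;\quad non-cyclic $H_1$: 0\\
5 & $L(5,1)$: 12;\quad $L(5,2)$: 0\\
6 & $L(6,1)$: 20;\quad $\RP\#L(3,1)$: 4\\
7 & $L(7,1)$: 30;\quad $L(7,2)$: 6\\
8 & $L(8,1)$: 42;\quad $L(8,3)$: 6;\quad $E_8$: 18;\quad non-cyclic $H_1$: 0, 12\\
9 & $L(9,1)$: 56;\quad $L(9,2)$: 16;\quad $E_9$: 32;\quad non-cyclic $H_1$: 0, 12\\
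10 & $L(10,1)$: 72;\quad $L(10,3)$: 0;\quad $E_{10}$: 48;\\
 & $\RP\#L(5,1)$: 24;\quad $\RP\#L(5,2)$: 0\\
11 & $L(11,1)$: 90;\quad $L(11,2)$: 30;\quad $L(11,3)$: 18;\quad $E_{11}$: 66\\
12 & $L(12,1)$: 110;\quad $L(12,7)$: 2;\quad $E_{12}$: 86;\quad $S^3_{12}(T_{2,5})$: 38;\\
 & $L(3,1)\#L(4,1)$: 26;\quad $L(3,2)\#L(4,1)$: 10
\end{tabular}
\medskip
\caption{The manifolds of Theorem~\ref{thm:main} with determinant at most 12, up to orientation. In determinant 12 we list only those with cyclic $H_1$.}
\label{tab:sigma}
\end{table}

\section{Monodromies of manifolds with several L-space fillings}\label{sec:monodromy}

In this section $M$ fibers over the circle, with fiber $F$ and monodromy $\varphi$. Thus $\chi(F)=-x$, and $F$ has $\omega$ boundary components. For each slope $\alpha$ of positive height, the fibration is a rational open book with binding $K_\alpha$. It supports a positive contact structure $\xi^+_\alpha$ on $M(\alpha)$, and likewise a positive contact structure $\xi^-_\alpha$ on $-M(\alpha)$ \cite{BEV}. The first lemma follows the argument of Hedden and Plamenevskaya for lens space surgeries.

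\begin{lemma}\label{lem:tight}
If $M(\alpha)$ is an L-space, then at least one of $\xi_\alpha^\pm$ is tight. If also $\omega h(\alpha)>x$, then both are tight.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{HP}, the contact invariant of $\xi^\pm_\alpha$ is the image in $\widehat{HF}(\mp M(\alpha))$ of the generator of the lowest nonzero knot Floer homology group of $K_\alpha\subset\mp M(\alpha)$. Since $K_\alpha$ has a nontrivial L-space surgery, its complex in each $\mathrm{Spin}^c$ structure is a staircase, and these staircases are either all positive or all negative (\cite{BBCW}; see \cite[Section~3]{RR}). So for one of the two orientations the lowest generator of every staircase is nonzero in $\widehat{HF}$. If $\omega h(\alpha)>x$, then $K_\alpha$ is Floer simple, and every generator survives in both orientations. A nonzero contact invariant implies tightness.
\end{proof}

\begin{lemma}\label{lem:rigid}
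Every positive tight contact structure on each of the following oriented manifolds is universally tight:
\[ S^3,\quad \RP,\quad \pm L(3,1),\quad \pm L(5,2),\quad L(7,1),\quad L(8,1),\quad L(11,2),\quad E_{10},\quad E_{11}. \]
\end{lemma}

\begin{proof}
The sphere has a unique tight contact structure. Each of the others is the link of a quotient singularity, so it carries a universally tight one. In each resolution graph, all weights are $-2$ except for at most one $-3$. Indeed, for lens spaces the graph is given by the continued fraction of $p/(p-q)$, for example $11/9=[2,2,2,2,3]$. For $E_n$ it is star-shaped, with central weight $-2$ and legs $(-2)$, $(-3)$, and a chain of $n-7$ vertices of weight $-2$.

On lens spaces \cite{Giroux,Honda}, and on small Seifert fibered L-spaces with central weight $-2$ \cite{Ghiggini}, every tight contact structure is obtained by Legendrian surgery on the corresponding plumbing diagram of unknots. Here the only possible choice is a rotation number $\pm1$ at the vertex of weight $-3$. The two choices differ by reversing the coorientation, which does not affect universal tightness.
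\end{proof}

Now suppose that the piece of the JSJ decomposition containing $\partial M$ is hyperbolic. It meets $F$ in a subsurface $F_0$ on which $\varphi$ is pseudo-Anosov. The endpoints on $\partial F$ of the prongs of the stable foliation suspend to a union of parallel curves in $\partial M$. Their total class $\delta\in H_1(\partial M)$, oriented so that $h(\delta)>0$, is the \emph{degeneracy class}. There are $\omega h(\delta)$ prongs at $\partial F$, and the Euler--Poincar\'e formula gives
\begin{equation}\label{eq:ep}
\omega h(\delta)+p'+\sum_j(p_j-2)=-2\chi(F_0)\le2x.
\end{equation}
Here $p'$ counts the prongs at the other components of $\partial F_0$, each of which has at least one, and $p_j\ge3$ counts the prongs at the $j$th interior singularity.

\begin{proposition}\label{prop:delta}
Let $\alpha$ be a slope of positive height.
\begin{enumerate}
\item If $M(\alpha)$ is reducible or has finite fundamental group, then $|\alpha\cdot\delta|\le1$.
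\item If $\xi_\alpha^+$ is universally tight, then $\alpha\cdot\delta>0$. If $\xi_\alpha^-$ is universally tight, then $\alpha\cdot\delta<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is due to Gabai and Oertel \cite{GO}: if $|\alpha\cdot\delta|\ge2$, then the suspended stable lamination is essential in $M(\alpha)$.

For (2), let $k=\omega h(\alpha)$. The $k$-fold cyclic cover of $M$ dual to $F$ extends to an unbranched cover of $M(\alpha)$. Its boundary tori correspond to the sublattice spanned by $\alpha$ and $\ell$. The rational open book therefore lifts to an honest open book, with page $F$ and monodromy freely isotopic to $\varphi^k$, which supports the lift of $\xi^+_\alpha$. Since
\[ h(\alpha)\,\delta=h(\delta)\,\alpha+(\alpha\cdot\delta)\,\ell, \]
its fractional Dehn twist coefficient at each binding component is $(\alpha\cdot\delta)/h(\delta)$. If the lifted contact structure is tight, then the monodromy is right-veering \cite[Theorem~1.1]{HKM}. Its pseudo-Anosov restriction to $F_0$ is then right-veering along $\partial F$, so this coefficient is strictly positive \cite[Proposition~3.1]{HKM}. Reversing orientation gives the second statement.
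\end{proof}

Ni's bound on fixed points applies to honest open books, so we need to transfer information from our L-space slopes to a slope of height one.

\begin{lemma}\label{lem:fixed}
Suppose that $M$ is hyperbolic, $H_1(M)=\Z$, $a=2$, and $n_1=0$. Then the pseudo-Anosov representative of $\varphi$ has no interior fixed points.
\end{lemma}

\begin{proof}
We use the immersed curve invariant $\Gamma$ of $M$ \cite{HRW}. It is a compact multicurve with local systems in the cylinder $H_1(\partial M;\mathbb R)/\Z\ell$, punctured at one point $z_j$ for each integer height $j$. For a slope $\alpha$ of height $p>0$, let $R(\alpha,j)$ be the minimal intersection number of $\Gamma$, weighted by the dimensions of the local systems, with the straight arc of slope $\alpha$ from $z_{j-p}$ to $z_j$. These numbers are the ranks of $\HFK(K_\alpha)$ in consecutive Alexander gradings \cite[Section~4]{HRW}.

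The corresponding signed count is $e_j-e_{j-p}$, where $e_j$ is the signed intersection of $\Gamma$ with a path from the bottom of the cylinder to $z_j$. The graded Euler characteristic of $\HFK(K_\alpha)$ is $(1-t^p)\tau(M)$, so after a shift of indices which is independent of $\alpha$, we have $e_j=\pm n_j$. Because $M$ fibers, the lowest nonzero group has rank one. Hence $R(\alpha,0)=1$, and $R(\alpha,j)=0$ for $j<0$.

If $\alpha$ and $\beta$ have distance one and positive heights $p$ and $q$, then $z_1$, $z_{1-p}$, and $z_{1-p-q}$ span an ideal triangle with sides of slopes $\alpha$, $\beta$, and $\alpha+\beta$. The triangle inequality for intersection numbers gives
\[ |R(\alpha+\beta,1)-R(\alpha,1)|\le R(\beta,1-p). \]
Choose $\mu$ of height one at distance one from $\gamma_0$. Taking $\alpha=\gamma_0$, with $\beta=\mu$ and then $\beta=\gamma_1$, we find
\[ R(\gamma_0+\mu,1)=R(\gamma_0,1)=R(\gamma_0+\gamma_1,1)=n_1=0, \]
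since $K_{\gamma_0+\gamma_1}$ is Floer simple. Taking $\alpha=\mu$ and $\beta=\gamma_0$ now gives $R(\mu,1)\le1$.

By symmetry, the next-to-top knot Floer homology group of the fibered knot $K_\mu$ has rank at most one. By \cite[Theorem~1.1]{Ni}, the number of fixed points of the pseudo-Anosov representative is less than this rank.
\end{proof}

\section{Distance-one surgeries between $L(4,1)$ and $L(8,1)$}\label{sec:48}

The following proposition handles the one difficult case in which $\ell$ is not nullhomologous.

\begin{proposition}\label{prop:48}
Suppose that $m=\omega=2$, $Y_0=L(4,1)$, $Y_1=L(8,1)$, and $\Delta=1+t^3$. Then $M$ is Seifert fibered over a disk with two cone points.
\end{proposition}

\begin{proof}
Here $(a,b)=(1,2)$ and $x=2$. By Theorem~\ref{thm:rr}, $M$ fibers. The fiber $F$ is a twice-punctured torus, and $\varphi$ exchanges the punctures. On the homology of the closed torus, $\varphi$ has characteristic polynomial $t^2-t+1$. If $\varphi$ is periodic, it is thus a rotation of order 6 with its two-point orbit removed, and the base orbifold of $M$ is $D^2(2,6)$.

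Suppose that $\varphi$ is reducible. Since $\pm1$ are not roots of $t^2-t+1$, an invariant multicurve contains no non-separating curve. So it is a single curve cutting $F$ into a pair of pants and a once-punctured torus, and $M$ is the union of a cable space with $w=2$ and a trefoil exterior. By Lemma~\ref{lem:cable}, either $L(8,1)$ has an $\RP$ summand or it is a surgery on a trefoil. Both are impossible, since lens space surgeries on trefoils have odd order \cite{Moser}.

Finally, suppose that $\varphi$ is pseudo-Anosov. By Proposition~\ref{prop:delta}(1), $\delta$ appears in \eqref{eq:four}, and $h(\delta)\le2$ by \eqref{eq:ep}. Since $\omega b>x$, Lemmas~\ref{lem:tight} and \ref{lem:rigid} show that $\xi^+_{\gamma_1}$ is universally tight. Hence $\gamma_1\cdot\delta>0$, which leaves only $\delta=\gamma_0$.

The hyperelliptic involution exchanging the two punctures is central in the mapping class group of $F$. It therefore has a representative which preserves the invariant foliations and commutes with $\varphi$. The resulting involution of $M$ acts freely on $\partial M$ and preserves the degeneracy curve, which has slope $\gamma_0$. It extends over $Y_0$ as a rotation about $K_{\gamma_0}$, so by the orbifold theorem $K_{\gamma_0}$ is a geodesic in a spherical metric on $L(4,1)$. The quotient of $H_1(M)$ by the image of $H_1(\partial M)$ has order two, so the preimage of $K_{\gamma_0}$ in $S^3$ consists of two disjoint great circles. These form a Hopf link. Thus $M$ is covered by $T^2\times I$, a contradiction.
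\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We induct on $\det(Y)$. By \cite{LS} we may assume that $8\le\det(Y)\le13$. Choose a triad $(Y,Y_0,Y_1)$ of formal L-spaces, arising from a manifold $M$, with $\det(Y)=\det(Y_0)+\det(Y_1)$ and $\det(Y_0)\le\det(Y_1)$. The theorem holds for $Y_0$ and $Y_1$. In particular $Y_0$ is a connected sum of lens spaces, and neither $Y_i$ contains an incompressible torus.

Suppose first that $M=M'\#Z$ with $Z\ne S^3$ closed. As a summand of $Y_0$, the manifold $Z$ is a connected sum of lens spaces. Then $Y_1$ has a lens space summand, so it too is a connected sum of lens spaces, and so are both $M'(\gamma_i)$. Thus $Y$ is the sum of $Z$ and a formal L-space of determinant at most 6, and we are done.

From now on $M$ is irreducible, and we use the notation of Section~\ref{ssec:setup}. Call a manifold \emph{elementary} if it is Seifert fibered over a disk with at most two cone points. A rational homology sphere obtained by filling such a manifold is a connected sum of lens spaces or is Seifert fibered over $S^2$ with three singular fibers. By Lemma~\ref{lem:ten}, it therefore suffices to show that $Y$ is a filling of an elementary manifold. Since $\omega$ divides $m$ and $m\omega\le\det(Y_0)\le6$, either $\omega=1$ or $m=\omega=2$.

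\subsection{Determinants with no common factor}

\begin{proposition}\label{prop:coprime}
If $m=1$, then $Y$ is a filling of an elementary manifold.
\end{proposition}

Here each $n_k$ is 0 or 1, so \eqref{eq:A} expresses $A$ as a sum of distinct positive odd numbers, the largest of which is $x$. In particular $A\ne2$. If $A=0$, then $M$ is a solid torus. Otherwise $M$ still fibers, since $n_0=1$. If $A=1$, the fiber is a once-punctured torus and the monodromy has trace 1, so $M$ is a trefoil exterior, which is elementary. We may thus assume that $A\ge3$.

\begin{lemma}\label{lem:table}
If $m=1$ and $A\ge3$, then $(\sigma_0,\sigma_1;A)$ appears in the third column of Table~\ref{tab:cases}.
\end{lemma}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.1}
\[
\begin{array}{c|r|l|l}
(a,b)&c(a,b)&\text{remaining}&\text{excluded by covers}\\ \hline
(1,9)&56&(0,16;3)&\\
(1,10)&72&(0,0;3),\ (0,48;5)^*&(0,24;4),\ (0,72;6)\\
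(1,11)&90&(0,-18;3),\ (0,30;5)^*&\\
(1,12)&110&(0,-38;3),\ (0,10;5)&\\
(2,7)&12&&(0,30;3)\\
(2,9)&32&(0,32;4)&(0,56;6)\\
(2,11)&60&(0,18;4),\ (0,66;8)^*&(0,30;5),\ (0,90;10)\\
(3,7)&-4&(2,30;3)^*&\\
(3,8)&2&&(-2,18;3),\ (-2,42;6)\\
(3,10)&20&(2,24;3)&(2,48;6),\ (2,72;9)\\
(4,7)&-18&&(-6,30;6)\\
(5,6)&-28&&(0,20;3),\ (-12,20;6)\\
(5,7)&-30&(0,30;5)^*&\\
(5,8)&-30&&(-12,6;4)\\
(6,7)&-40&&(-4,30;7)
\end{array}
\]
\caption{All solutions $(\sigma_0,\sigma_1;A)$ of $24A=a\sigma_1-b\sigma_0+c(a,b)$ with $A\ge3$. The pairs $(1,7)$, $(1,8)$, $(3,5)$, $(4,5)$, and $(4,9)$ have none. The stars are used in the proof of Lemma~\ref{lem:nonhyp}.}
\label{tab:cases}
\end{table}

\begin{proof}
The groups $H_1(Y_0)$ and $H_1(Y_1)$ are cyclic of orders $a$ and $b$. Substituting the values in Table~\ref{tab:sigma}, with both signs, into Proposition~\ref{prop:casson} gives the entries in the last two columns of Table~\ref{tab:cases}.

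Let $P$ be the set of odd numbers occurring in \eqref{eq:A}. The symmetrized Alexander polynomial is
\[ \Delta(t)=1+(t-2+t^{-1})\sum_{p\in P}\ \sum_{|j|<p/2}t^j, \]
so $\Delta(-1)=1-4\sum_{p\in P}(-1)^{(p-1)/2}$. The possibilities are as follows.
\[
\begin{array}{c|cccccccc}
A&3&4&5&6&7&8&9&10\\ \hline
P&\{3\}&\{3,1\}&\{5\}&\{5,1\}&\{7\}&\{7,1\},\{5,3\}&\{9\},\{5,3,1\}&\{9,1\},\{7,3\}\\
|\Delta(-1)|&5&1&3&7&5&1&3&7,\ 9
\end{array}
\]
If $k$ divides $h(\alpha)$, the $k$-fold cyclic cover of $M(\alpha)$ has determinant $\frac{h(\alpha)}k\prod_{\zeta^k=1}|\Delta(\zeta)|$. Apply this with $k=2$ to a $Y_i$ of even determinant. We find that $|\Delta(-1)|$ equals 1 if $Y_i$ is a lens space, 3 if $Y_i=\pm E_n$, and $p$ if $Y_i=\RP\#L(p,q)$. This rules out every entry in the last column except the one with $(a,b)=(5,8)$. In that case $\Delta=t^2-1+t^{-2}$, so the fourfold cover of $Y_1=L(8,3)$ would have determinant 18 instead of 2.
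\end{proof}

In all remaining cases, $Y_0$ is $S^3$, $\RP$, $L(3,1)$, or $L(5,2)$, and $Y_1$ is reducible or has finite fundamental group. Moreover $x=3$ if $A$ is 3 or 4, $x=5$ if $A=5$, and $x\in\{5,7\}$ if $A=8$. Let $N$ be the JSJ piece of $M$ containing $\partial M$.

\begin{lemma}\label{lem:nonhyp}
The piece $N$ is not hyperbolic.
\end{lemma}

\begin{proof}
Suppose it is. By Proposition~\ref{prop:delta}(1), $\delta$ appears in \eqref{eq:four}. Lemmas~\ref{lem:tight} and \ref{lem:rigid} show that one of $\xi^\pm_{\gamma_0}$ is universally tight, so $\delta\ne\gamma_0$ by Proposition~\ref{prop:delta}(2). Thus \eqref{eq:ep} gives $b-a\le h(\delta)\le2x$. This inequality holds only for the five starred entries of Table~\ref{tab:cases}, where $Y_1$ is respectively
\[ E_{10},\qquad L(11,2),\qquad E_{11},\qquad L(7,1),\qquad L(7,1). \]
The orientations are determined by the sign of $\sigma_1$.

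In each of these cases $b>x$, so $\xi^+_{\gamma_1}$ is tight, and hence universally tight by Lemma~\ref{lem:rigid}. Therefore $\gamma_1\cdot\delta>0$. Since $\gamma_1\cdot\gamma_0=1$, we conclude that $\delta=\gamma_0+\gamma_1$ and $a+b\le2x$. The only case left is $(a,b)=(2,11)$ with $P=\{7,1\}$, where $x=7$ and $n_1=0$.

Here \eqref{eq:ep} says that $13+p'+\sum(p_j-2)$ is even and at most 14. So $\chi(F_0)=\chi(F)$, and the complement of $F_0$ consists of annuli. Each would contribute at least 2 to $p'$, so there are none. Thus $M$ is hyperbolic and $\varphi$ has exactly one interior singularity. This is a fixed point, contradicting Lemma~\ref{lem:fixed}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coprime}]
We now know that $N$ is Seifert fibered. Suppose that $N=M$. Since $H_1(M)=\Z$, the base is a disk whose cone points have pairwise coprime orders. If there were three or more, then $F$ would be a cover of degree at least 30 of an orbifold with Euler characteristic at most $-\frac12$, contradicting $x\le7$. So $M$ is elementary.

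Otherwise $M=N\cup M'$ as in Lemma~\ref{lem:cable}. The group $H_1(M)=\Z$ is obtained from $H_1(M')$ by adjoining a $w$th root of $f$. Hence $H_1(M')=\Z$, and $f$ is $k$ times a generator for some $k\ge1$ coprime to $w$. It follows that $h(f)=wk$ and $\Delta_M(t)=\Delta_{M'}(t^w)\Delta_{T_{w,k}}(t)$. Taking second derivatives gives
\[ A=w^2A'+\tfrac1{24}(w^2-1)(k^2-1), \]
where $A'=\frac12\Delta_{M'}''(1)$.

The two fillings of $M$ give distinct L-space fillings of $M'$, which is irreducible and not a solid torus. So $A'$ is a nonempty sum of distinct positive odd numbers. Since $A\in\{3,4,5,8\}$, we get $w=2$, $A'=1$, and $(k,A)=(1,4)$ or $(3,5)$. In particular $M'$ is a trefoil exterior.

By Lemma~\ref{lem:cable}, $h(f)=2k$ is one of $a$, $b$, and $b\pm a$. None of these equals 6 in the cases with $A=5$. In the cases with $A=4$, the equation $h(f)=2$ forces $f=\gamma_0$, so $Y$ is a filling of $M'$.
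\end{proof}

\subsection{A common factor, with nullhomologous longitude}

\begin{lemma}\label{lem:A1}
If $m>1$ and $\omega=1$, then $A\le1$.
\end{lemma}

\begin{proof}
We have $H_1(Y_0)=T\oplus\Z/a$ and $H_1(Y_1)=T\oplus\Z/b$. There are ten possible pairs of determinants. For nine of them, Proposition~\ref{prop:casson} and Table~\ref{tab:sigma} give the following bounds, in which a prime marks a non-cyclic group.
\[
\begin{array}{c|l@{\qquad}c|l}
(\det Y_0,\det Y_1)&24A&(\det Y_0,\det Y_1)&24A\\ \hline
(2,6)&\sigma_1+4\le24&(4',6)&2\sigma_1-3\sigma_0-8\le32\\
(2,8')&\sigma_1+12\le24&(3,6),\ (4,8')&\sigma_1-2\sigma_0\le24\\
(3,9')&\sigma_1-3\sigma_0+6\le24&(4,4),\ (5,5),\ (6,6)&\sigma_1-\sigma_0\le40
\end{array}
\]
The last pair is $(2,10)$, where $(a,b)=(1,5)$ and $24A=\sigma_1+24$. Here $Y_1$ is $(-5)$-surgery on a nullhomologous knot in $\RP$, so its linking form on the 5-torsion is $\pm\frac15$. For $\pm L(10,1)$ and $\pm E_{10}$ that form is the inequivalent $\pm\frac25$. So if $A\ge2$, then $Y_1=\RP\#L(5,1)$ and $A=2$. Consequently $x=1$ and $n_0=2$. Thus $\ell$ bounds an essential once-punctured torus $F$, and $M$ does not fiber.

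Let $N$ be the JSJ piece containing $\partial M$. Isotope $F$ to meet the JSJ tori minimally, and let $F_0$ be the component of $F\cap N$ containing $\partial F$, so that $\chi(F_0)\ge-1$.

Suppose that $N$ is hyperbolic. Capping off $\partial F$ turns $F_0$ into a non-separating surface in $N(\ell)$ with $\chi\ge0$, so $N(\ell)$ contains an essential sphere, disk, annulus, or torus. Since $Y_1$ is reducible, $N(\gamma_1)$ contains an essential sphere or disk. Two such slopes on a hyperbolic manifold have distance at most 3; see the table of distance bounds in \cite{Gordon}. But $\gamma_1\cdot\ell=5$.

So $N$ is Seifert fibered. If $N=M$, then $F$ is horizontal and non-separating, and $M$ fibers, a contradiction. Otherwise Lemma~\ref{lem:cable} says that $N$ is a cable space with $h(f)\in\{1,4,5,6\}$. Then $F_0$ is horizontal and covers the base orbifold with degree $h(f)$. This degree is a multiple of $w$, so it is at least 4. We obtain $-\chi(F_0)=h(f)(1-\frac1w)\ge2$, which is again a contradiction.
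\end{proof}

\begin{proposition}\label{prop:null}
If $m>1$ and $\omega=1$, then $Y$ is a filling of an elementary manifold.
\end{proposition}

\begin{proof}
If $A=0$, then $x=-1$ and $M$ is a solid torus, contrary to $m>1$. So $A=1$, and $\Delta=1+(m-2)t+t^2$. Thus $M$ is a once-punctured torus bundle whose monodromy has trace $2-m$. For $m=2$ or 3 the monodromy is periodic, and $M$ is Seifert fibered over $D^2(2,4)$ or $D^2(3,3)$.

If $m=4$, then $(a,b)=(1,2)$, since for determinants $(4,4)$ we have $24A\le12$. A monodromy of trace $-2$ preserves a non-separating curve and reverses its orientation. Cutting along a neighborhood of this curve splits $M$ into a cable space with $h(f)=2$ and a twisted $I$-bundle $M'$ over the Klein bottle. By Lemma~\ref{lem:cable}, $f=\gamma_1$ and $Y$ is a filling of $M'$, which is Seifert fibered over $D^2(2,2)$.

If $m=5$ or 6, then $M$ is hyperbolic, $a=b=1$, and $h(\delta)=2$. Proposition~\ref{prop:delta}(1) gives $\delta=\gamma_0+\gamma_1$, so $Y=M(\delta)$. Let $W(n)$ be the result of filling one cusp of the Whitehead link exterior with slope $n$, with the chirality for which $W(1)$ is the right-handed trefoil exterior. It is a once-punctured torus bundle of trace $2-n$ \cite{HMW}. The matrices in $SL_2(\Z)$ of trace $-3$ are all conjugate in $GL_2(\Z)$, as are those of trace $-4$, so $M=\pm W(m)$.

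The fillings of $W(m)$ with slopes $\infty$ and 1 are $L(m,1)$ and $E_m$, each of which is a lens space or reducible. By the same argument, its degeneracy slope is 2. Exchanging the components of the Whitehead link shows that $\pm Y$ is a filling of $W(2)$, which has trace 0 and is elementary.
\end{proof}

\subsection{A longitude of order two}

\begin{proposition}\label{prop:two}
If $m=\omega=2$, then $M$ is elementary.
\end{proposition}

\begin{proof}
The determinants are $(4,4)$ or $(4,8)$, so $a=1$, $b\le2$, and $12A+6=\sigma_1-b\sigma_0$. Both $x$ and $A$ are even, and $n_{x/2}=1$ by symmetry. If $A=0$, then $x=0$ and $M$ fibers with annulus fiber. It is then the twisted $I$-bundle over the Klein bottle, which is elementary. If $A\ge2$, then Table~\ref{tab:sigma} shows that $b=2$ and that
\[ (Y_0,Y_1,A)=(L(4,1),L(8,1),2),\quad(L(4,3),E_8,2),\quad\text{or}\quad(L(4,3),L(8,1),4). \]
The sequence $(n_0,\dots,n_x)$ is $(1,1,1)$ if $A=2$, and is $(2,1,0)$ or $(1,0,1,2,1)$ if $A=4$.

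Write $Y_1=S^3_8(J)$, where $J$ is the unknot or the trefoil, and let $\rho$ be the character of $H_1(Y_1)$ sending the meridian of $J$ to $\zeta=e^{\pi i/4}$. The knot $K_{\gamma_1}$ generates the subgroup of index two, so $\rho(K_{\gamma_1})=\pm i$. The gluing formula for torsion \cite{Turaev} gives
\[ |\rho(\tau(M))|=|1-i|\cdot\frac{|\Delta_J(\zeta)|}{|1-\zeta|^2}=\begin{cases}1+\sqrt2&\text{if }Y_1=L(8,1),\\ 1&\text{if }Y_1=E_8.\end{cases} \]
On the other hand, $T$ injects into $H_1(Y_1)$, so $\rho$ is nontrivial on $T$. Hence $\rho(\tau(M))=\sum\pm z^k$, where $z$ is a primitive eighth root of unity and the sum runs over those $k$ with $n_k=1$. Its absolute value is $\sqrt2\pm1$ or $\sqrt3$ for the sequence $(1,1,1)$, and is 1 or $\sqrt5$ for the other two sequences. This excludes the second and third cases. In the first, $\Delta=1+t^3$ and Proposition~\ref{prop:48} applies.
\end{proof}

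Propositions~\ref{prop:coprime}, \ref{prop:null}, and \ref{prop:two} cover all cases, and the proof of Theorem~\ref{thm:main} is complete. \qed

\begin{remark}\label{rmk:fourteen}
Attach a cable space with $w=2$ to the trefoil exterior, with its fiber along the slope 7. The result has $x=9$, and has $E_5$ and $E_9$ as fillings at distance one. A hyperbolic manifold with the same data and with $\delta=\gamma_0+\gamma_1$ would satisfy \eqref{eq:ep} with $\sum(p_j-2)=4$, which does not force a fixed point. Our arguments do not exclude such a manifold, so they do not extend as they stand to determinant 14.
\end{remark}

\end{document}
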